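\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\begin{document}
\title{Compactness without Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Solovay conjectured that strong compactness and supercompactness are the same property. Menas \cite{Menas} found a counterexample: a measurable limit of strongly compact cardinals is always strongly compact, and the first such cardinal is not supercompact. What remains of the conjecture is the following statement.

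\begin{defn*}
The {\it Menas dichotomy} asserts that a strongly compact cardinal which is not supercompact is a measurable limit of supercompact cardinals.
\end{defn*}

The dichotomy is not a theorem of ZFC, since Magidor \cite{Magidor} showed that the first measurable cardinal can be strongly compact. It does follow from a principle abstracted from inner model theory. A {\it comparison} of two ultrafilters \(U\) and \(W\) is a pair of internal ultrapower embeddings \(i : M_U\to N\) and \(i' : M_W\to N\) with \(i\circ j_U = i'\circ j_W\). Goldberg's Ultrapower Axiom (UA) says that any two countably complete ultrafilters have a comparison.

\begin{thm*}[Goldberg \cite{G1,G2,G3}]
\textnormal{UA} implies the Menas dichotomy.
\end{thm*}

Goldberg's proof has two halves. The first concerns {\it Ketonen ultrafilters}, the minimal weakly normal ultrafilters of \cite{Ketonen}. Under UA, a successor cardinal \(\lambda\) carries at most one of these, and its ultrapower is closed under \(\lambda\)-sequences. This settles the least strongly compact cardinal. The second half reaches the remaining cardinals through the Irreducibility Theorem, and it compares arbitrary ultrafilters. In \cite[Section 3.2]{G2}, Goldberg observes that the first half rests on a principle about Ketonen ultrafilters, and doubts that an analogous principle could handle the larger cardinals.

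We show that the second half requires no comparison at all. It is a theorem of ZFC that if the Ketonen ultrafilters are well behaved, then so is every ultrafilter. To say what this means, let \(\Lambda\) be the class of uncountable cardinals \(\nu\) such that \(\cf(\nu) = \omega\), \(|V_\nu| = \nu\), and \(2^\nu = \nu^+\).

\begin{defn*}
An ultrapower embedding \(j : V\to M\) {\it splits at} \(\nu\in\Lambda\) if there are an ultrafilter \(D\in V_\nu\) and an elementary embedding \(k : M_D\to M\) such that
\[j = k\circ j_D,\qquad V_\nu^{M_D} = V_\nu^M,\qquad k\rs V_\nu^M\in M.\]
\end{defn*}

Thus \(j\) is a small ultrapower followed by an embedding that resembles a \(\nu\)-supercompactness embedding. If \(M\) is closed under \(\nu\)-sequences, then \(j\) splits with \(D\) principal. The Irreducibility Theorem produces such factorizations under UA, with the additional feature that \(k\) is internal to \(M_D\). Our main result is proved in Section \ref{Every}.

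\begin{thm*}[ZFC]
The following are equivalent, and they imply the Menas dichotomy.
\begin{enumerate}[(1)]
\item For all \(\nu\in\Lambda\), the ultrapower by any Ketonen ultrafilter on \(\nu^+\) splits at \(\nu\).
\item For all \(\nu\in \Lambda\), every ultrapower embedding splits at \(\nu\).
\end{enumerate}
\end{thm*}

The first half of Goldberg's proof shows that UA implies (1), so this strengthens his theorem. Hypothesis (1) does not ask that Ketonen ultrafilters be unique, or that any two ultrafilters have a comparison. It is also the weakest possible hypothesis for the structure theorem (2). The theorem relativizes to ultrafilters of any fixed completeness, and in that form it applies to models where UA fails (Proposition \ref{Strict}). We also determine which comparisons account for the first half. Under GCH the answer is simple.

\begin{thm*}[GCH]
Suppose that \(K\) and \(D\times K\) have a comparison whenever \(\nu\in \Lambda\), \(K\) is a Ketonen ultrafilter on \(\nu^+\), and \(D\in V_\nu\) is a countably complete ultrafilter. Then the Menas dichotomy holds.
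\end{thm*}

One would also like a local dichotomy, with \(\lambda\)-strong compactness and \(\lambda\)-supercompactness in place of the global notions. UA proves this for successor \(\lambda\) \cite[Chapter 8]{G3}. For inaccessible \(\lambda\), it is only known to give ultrapowers that are closed under \({<}\lambda\)-sequences and have the tight covering property at \(\lambda\). Goldberg calls such an ultrapower {\it pathological} if it is not closed under \(\lambda\)-sequences, and asks whether pathological ultrafilters are consistent with ZFC (\cite[Section 5.5]{G1}; see also \cite[Section 8.4]{G3}). We answer this in Section \ref{Pathological}.

\begin{thm*}
It is consistent, relative to large cardinals, that an inaccessible cardinal \(\lambda\) carries a pathological ultrafilter witnessing that \(\kappa\) is \(\lambda\)-strongly compact, while no cardinal less than or equal to \(\kappa\) is \(\lambda\)-supercompact.
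\end{thm*}

So these closure properties do not suffice for the local dichotomy at an inaccessible cardinal. We do not settle whether UA itself suffices.

\section{Preliminaries}
\subsection{Notation and Conventions}
Fix an uncountable successor cardinal \(\theta\). From now on {\it ultrafilter} means \(\theta\)-complete ultrafilter, possibly principal, and \(\Lambda\) contains only cardinals above \(\theta\). The statements in the introduction are the case \(\theta = \omega_1\). Every ultrapower embedding fixes \(\theta\). An ultrapower embedding of an inner model \(M\) is {\it internal} if it is given by an ultrafilter of \(M\). We write \(V_\nu^M\) for \(V_\nu\cap M\).

All our ultrapowers are closed under \(\omega\)-sequences. Hence they agree about which ordinals have countable cofinality, and elementary embeddings between them are continuous at those ordinals.

If \(\nu\in\Lambda\), then \(\nu\) is a strong limit cardinal and \(\nu^\omega = \nu^+\). For an ultrafilter \(D\in V_\nu\), the embedding \(j_D\) fixes \(\nu\) and \(\nu^+\), and by countable completeness
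\[V_\nu^{M_D} = \{j_D(g)([\id]_D) : g\in V_\nu\}.\]
By Solovay's theorem \cite{Solovay}, \(2^\nu = \nu^+\) for every singular strong limit cardinal \(\nu\) above a strongly compact cardinal. So if there is a strongly compact cardinal, \(\Lambda\) is a proper class.

We use the following standard facts; see \cite[Section 3.1]{G2} and \cite[Section 22]{Kanamori}. The last is due to Ketonen \cite{Ketonen}.

\begin{lma}\label{Cover}
Suppose \(j : V\to M\) is an ultrapower embedding and \(\rho\) is an infinite cardinal.
\begin{enumerate}[(1)]
\item If \(j[\rho]\in M\), then \(M\) is closed under \(\rho\)-sequences.
\item If \(j[\rho]\subseteq B\in M\), then every subset of \(M\) of size \(\rho\) is contained in a set in \(M\) of \(M\)-cardinality at most \(|B|^M\).
\item If \(\rho\) is regular, there is such a set \(B\) with \(|B|^M = \cf^M(\sup j[\rho])\).
\end{enumerate}
\end{lma}

We say \(M\) has the {\it tight covering property} at \(\rho\) if each of its subsets of size \(\rho\) is contained in a set in \(M\) of \(M\)-cardinality \(\rho\).

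\subsection{Ketonen Embeddings}
A limit ordinal is {\it uniform} if some ultrapower embedding is discontinuous at it. This depends only on its cofinality. A regular cardinal is uniform exactly when it carries a uniform ultrafilter.

\begin{defn}
Let \(\lambda\) be a regular cardinal, let \(j : V\to M\) be an ultrapower embedding, and let \(\delta = \sup j[\lambda]\). Then \(j\) is {\it zero order} at \(\lambda\) if \(\delta\) is not uniform in \(M\). It is {\it Ketonen} at \(\lambda\) if in addition \(M = \{j(f)(\delta) : f\in V\}\).
\end{defn}

If \(\lambda\) is not uniform, the only Ketonen embedding at \(\lambda\) is the identity. Otherwise the ultrafilters on \(\lambda\) derived from Ketonen embeddings using \(\delta\) are the {\it Ketonen ultrafilters}. The next lemma collects facts from \cite{Ketonen} and \cite[Section 3]{G2}.

\begin{lma}\label{KetonenFacts}
Let \(\lambda\) be regular, \(j : V\to M\) an ultrapower embedding, and \(\delta = \sup j[\lambda]\).
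\begin{enumerate}[(1)]
\item If \(j\) is zero order at \(\lambda\), then \(j = k\circ j_0\), where \(j_0\) is Ketonen at \(\lambda\) and \(k\) is continuous at \(\sup j_0[\lambda]\).
\item There is a Ketonen embedding at \(\lambda\).
\item If \(M\) satisfies that \(i : M\to N\) is Ketonen at \(\cf^M(\delta)\), then \(i\circ j\) is zero order at \(\lambda\).
\end{enumerate}
\begin{proof}
For (1), let \(j_0\) be the ultrapower derived from \(j\) using \(\delta\), and let \(k\) be the factor embedding. Then \(\sup j_0[\lambda]\leq [\id]\) and \(k(\sup j_0[\lambda])\geq \delta = k([\id])\). So \([\id] = \sup j_0[\lambda]\), and (1) follows by elementarity.

For (2), it is enough to find a zero order embedding. Start with the identity. If \(j_n : V\to M_n\) is not zero order, choose an internal ultrapower embedding \(i_n\) of \(M_n\) that is discontinuous at \(\delta_n = \sup j_n[\lambda]\), and put \(j_{n+1} = i_n\circ j_n\). Then \(\delta_{n+1} < i_n(\delta_n)\). A linear iteration of internal countably complete ultrapowers has a wellfounded direct limit, so the process stops.

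For (3), let \(\lambda' = \cf^M(\delta)\), and let \(f:\lambda'\to\delta\) be an increasing cofinal map in \(M\). Then \(i(f)\) maps \(\sup i[\lambda']\) increasingly and cofinally into \(\sup i\circ j[\lambda]\). So these two ordinals have the same cofinality in \(N\).
\end{proof}
\end{lma}

\section{Splitting in ZFC}
Throughout this section, \(\nu\in\Lambda\) and \(\lambda = \nu^+\). We prove that splitting at \(\nu\) is preserved by embeddings that are continuous at \(\lambda\), and that an internal factor which splits can be cancelled.

\subsection{Basic Properties}
\begin{lma}\label{Criterion}
Let \(j : V\to M\) be an ultrapower embedding. Suppose \(e : V_\nu\to V_\nu^M\) and \(\pi : V_\nu^M\to j(V_\nu)\) are elementary, \(\pi\in M\), and \(\pi\circ e = j\rs V_\nu\). Suppose also that \(V_\nu^M = \{e(g)(a) : g\in V_\nu\}\) for some \(a\in V_\nu^M\). Then \(j\) splits at \(\nu\).
\begin{proof}
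Let \(D\in V_\nu\) be derived from \(e\) using \(a\). It is also derived from \(j\) using \(\pi(a)\); let \(k : M_D\to M\) be the corresponding factor embedding. The map \(j_D(g)([\id]_D)\mapsto e(g)(a)\) is an isomorphism between the transitive sets \(V_\nu^{M_D}\) and \(V_\nu^M\), so it is the identity. Both \(k\) and \(\pi\) send \(e(g)(a)\) to \(j(g)(\pi(a))\). Hence \(k\rs V_\nu^M = \pi\).
\end{proof}
\end{lma}

\begin{lma}\label{Tight}
If \(j : V\to M\) splits at \(\nu\), then \(\nu^{+M} = \lambda = \cf^M(\sup j[\lambda])\), and \(M\) has the tight covering property at \(\nu\) and at \(\lambda\).
\begin{proof}
Let \(j = k\circ j_D\) be a splitting. A subset of \(\nu\) is a countable union of bounded sets, so \(M\) and \(M_D\) have the same subsets of \(\nu\). Hence \(\nu^{+M} = j_D(\lambda) = \lambda\).

For \(s\in{}^\omega\nu\) we have \(k(s) = k\circ s\), so \(k[{}^\omega\nu]\in M\). If \(b : \lambda\to{}^\omega\nu\) is a bijection in \(M_D\), then \(k[\lambda] = k(b)^{-1}[k[{}^\omega\nu]]\) belongs to \(M\). This set has order type \(\lambda\) and is cofinal in \(\sup j[\lambda]\). Finally \(j[\nu]\subseteq k[\nu]\) and \(j[\lambda]\subseteq k[\lambda]\), so Lemma \ref{Cover} gives tight covering.
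\end{proof}
\end{lma}

\subsection{Continuous Extensions}
The counting in the next proof is Silver's argument for factoring indecomposable ultrafilters \cite{Silver}; compare \cite[Section 5.3]{G1}. Tight covering lets us run it for an embedding that need not be internal.

\begin{lma}\label{Up}
Suppose \(j : V\to M\) splits at \(\nu\). Suppose \(k : M\to N\) is elementary and continuous at \(\sup j[\lambda]\), and \(k\circ j\) is an ultrapower embedding. Then \(k\circ j\) splits at \(\nu\).
\begin{proof}
By Lemma \ref{Tight}, \(k\) is continuous at \(\lambda\) and \((\nu^\nu)^M = (\nu^\omega)^M = \lambda\).

Fix \(X\in M\) and \(a\in k(X)\) such that \(N = \{k(f)(a) : f\in M\}\). For each \(\alpha<\nu\), choose \(f_\alpha : X\to\nu\) in \(M\) with \(k(f_\alpha)(a) = \alpha\). By tight covering at \(\nu\), there is a sequence \(\langle h_\xi : \xi<\nu\rangle\in M\) of functions from \(X\) to \(\nu\) on which every \(f_\alpha\) appears. Define \(F\in M\) by
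\[F(x) = \langle h_\xi(x) : \xi<\nu\rangle.\]
The range of \(F\) has \(M\)-cardinality at most \(\lambda\). Since \(k\) is continuous at \(\lambda\) and at \(\nu\), we have \(k(F)(a)\in k(Y)\) for some \(Y\subseteq\ran F\) in \(M\) of \(M\)-cardinality \(\gamma<\nu\). Each \(\alpha<\nu\) is the value of \(k(F)(a)\) at some \(k(\xi)\). Identifying \(Y\) with \(\gamma\), we obtain an ordinal \(b<k(\gamma)\) such that every \(\alpha<\nu\) has the form \(k(g)(b)\) for some \(g : \gamma\to\nu\) in \(M\).

Let \(0<\beta<\nu\). If \(\alpha<\min(\nu,k(\beta))\), the function \(g\) representing \(\alpha\) can be taken to map into \(\beta\). There are fewer than \(\nu\) functions from \(\gamma\) to \(\beta\), so \(k(\beta)<\nu\). Thus \(k(\nu) = \nu\). Each \(y\in V_\nu^N\) is therefore of the form \(k(z)(\alpha)\), where \(z\in V_\nu^M\) is a function on some \(\beta<\nu\) and \(\alpha<k(\beta)\). It follows that
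\[V_\nu^N = \{k(g)(b) : g\in V_\nu^M\}.\]

Now let \(j = k_0\circ j_D\) be a splitting. Put \(e = k\circ j_D\rs V_\nu\) and \(\pi = k(k_0\rs V_\nu^M)\). Then \(\pi\circ e = k\circ j\rs V_\nu\), and the pair \((k([\id]_D),b)\) generates \(V_\nu^N\) over the range of \(e\). Apply Lemma \ref{Criterion}.
\end{proof}
\end{lma}

\subsection{Cancellation}
The next theorem takes the place of comparison. As in Solovay's lemma \cite{Solovay}, and in Goldberg's proof of the Irreducibility Theorem, a stationary partition is used to recover an embedding from its values on a club. Here it shows that the splitting of a composition is already visible in the middle model.

\begin{thm}\label{Cancel}
Let \(j : V\to M\) be an ultrapower embedding with \(\nu\in\Lambda^M\), and let \(i : M\to N\) be an internal ultrapower embedding. Suppose \(i\circ j\) splits at \(\nu\), and \(M\) satisfies that \(i\) splits at \(\nu\). Then \(j\) splits at \(\nu\).
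\begin{proof}
Write the two splittings as
\[i\circ j = k\circ j_D\qquad\text{and}\qquad i = k'\circ d,\]
where \(d : M\to M'\) is the ultrapower of \(M\) by \(D'\in V_\nu^M\). Let \(H = V_\nu^M\) and
\[H^* = V_\nu^N = V_\nu^{M_D} = V_\nu^{M'}.\]
Both \(k\rs H^*\) and \(k'\rs H^*\) belong to \(N\), and \(N\subseteq M\).

Call \(\gamma<\nu\) {\it suitable} if \(\gamma = (2^\mu)^+\) for an infinite cardinal \(\mu\) at least as large as the underlying sets of \(D\) and \(D'\). The suitable cardinals are cofinal in \(\nu\). Both \(j_D\) and \(d\) fix each of them and are continuous there.

\begin{clm}
If \(\gamma\) is suitable, there is a function \(p : \gamma\to j(\gamma)\) in \(M\) such that \(k\rs\gamma = k'\circ d(p)\).
\end{clm}
\begin{proof}[Proof of the claim]
Let \(\delta = \sup j[\gamma]\) and \(\delta^* = \sup i[\delta]\). The maps \(k\rs\gamma\) and \(i\rs \delta\) belong to \(M\), and both are increasing and cofinal in \(\delta^*\). So \(\cf^M(\delta) = \gamma\). Fix an increasing continuous cofinal \(f : \gamma\to\delta\) in \(M\).

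Let \(S\) be the set of ordinals below \(\gamma\) of cofinality \(\omega\), and note that \(j_D(S) = d(S) = S\). The two functions
\[k\rs\gamma\qquad\text{and}\qquad k'\circ d(f) = i(f)\circ (k'\rs\gamma)\]
belong to \(N\). They are increasing, cofinal in \(\delta^*\), and continuous at the points of \(S\). So there is a club \(C\subseteq\gamma\) in \(N\) such that they agree on \(C\cap S\).

In \(V\), fix \(g : S\to\gamma\) such that \(g^{-1}\{\xi\}\) is stationary for every \(\xi<\gamma\). Let \(u = j(g)\circ (f\rs S)\), so \(u\in M\). For \(\beta\in C\cap S\),
\begin{equation}\label{Agree}
k\big(j_D(g)(\beta)\big) = i(j(g))\big(k(\beta)\big) = i(j(g))\big(k'(d(f)(\beta))\big) = k'\big(d(u)(\beta)\big).
\end{equation}

Working in \(M\), let \(\Sigma\) be the set of \(\zeta\) such that \(u^{-1}\{\zeta\}\) is stationary in \(\gamma\). Then \(d(\Sigma)\) is the set of \(\zeta\) such that \(d(u)^{-1}\{\zeta\}\) is stationary in \(M'\). The models \(M'\), \(M_D\), and \(N\) have the same subsets of \(\gamma\), so they agree about stationarity. We show that
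\[k[\gamma] = k'[d(\Sigma)].\]
If \(\xi<\gamma\), then \(C\cap j_D(g)^{-1}\{\xi\}\) is stationary in these models. By \eqref{Agree}, \(d(u)\) takes a constant value \(\zeta\) on this set, and \(k'(\zeta) = k(\xi)\). Thus \(\zeta\in d(\Sigma)\). Conversely, if \(\zeta\in d(\Sigma)\), then \(\zeta = d(u)(\beta)\) for some \(\beta\in C\cap S\), and \eqref{Agree} gives \(k'(\zeta)\in k[\gamma]\).

In particular \(d(\Sigma)\) has order type \(\gamma = d(\gamma)\), so \(\Sigma\) has order type \(\gamma\). Let \(p\) be its increasing enumeration. Then \(k\rs\gamma\) and \(k'\circ d(p)\) are increasing enumerations of the same set.
\end{proof}

We now produce the objects required by Lemma \ref{Criterion}.

First, \(j_D[V_\nu]\subseteq d[H]\). To see this, take \(\gamma\) and \(p\) as in the claim and any \(R\subseteq\gamma\times\gamma\). Let
\[\bar R = \{(\alpha,\beta)\in\gamma\times\gamma : (p(\alpha),p(\beta))\in j(R)\}\in H.\]
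For \(\alpha,\beta<\gamma\),
\begin{align*}
(\alpha,\beta)\in d(\bar R)&\iff (d(p)(\alpha),d(p)(\beta))\in d(j(R))\\
&\iff (k(\alpha),k(\beta))\in i(j(R))\\
&\iff (\alpha,\beta)\in j_D(R).
\end{align*}
So \(j_D(R) = d(\bar R)\). Every element of \(V_\nu\) is coded, through the Mostowski collapse, by such a relation on a suitable cardinal, and the inclusion follows. Since \(j_D : V_\nu\to H^*\) and \(d : H\to H^*\) are elementary, so is
\[e = d^{-1}\circ j_D : V_\nu\to H.\]

Second, \(k\circ d[H]\subseteq \ran i\). Given \(x\in H\), choose \(\alpha<\nu\) above its rank, a suitable \(\gamma\), and a surjection \(z : \gamma\to V_\alpha\). Since \(e(\gamma) = \gamma\), we have \(x = e(z)(\xi)\) for some \(\xi<\gamma\). The claim gives \(k(d(\xi)) = i(p(\xi))\), and so
\[k(d(x)) = k(j_D(z))\big(k(d(\xi))\big) = i\big(j(z)(p(\xi))\big).\]
Hence \(\pi = i^{-1}\circ k\circ d\rs H\) is an elementary embedding from \(H\) to \(j(V_\nu)\), and \(\pi\circ e = j\rs V_\nu\). It belongs to \(M\) because \(k\rs H^*\in M\) and \(i\) and \(d\) are definable over \(M\).

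Finally, choose \(F\in H\) with \([\id]_D = d(F)([\id]_{D'})\). For \(x\in H\), there is some \(g\in V_\nu\) with
\[d(x) = j_D(g)([\id]_D) = d(e(g)\circ F)([\id]_{D'}).\]
So \(x\) is the value that \(e(g)\circ F\) takes \(D'\)-almost everywhere. This expresses \(x\) as \(e(g')(F,D')\) for a function \(g'\in V_\nu\). Lemma \ref{Criterion} now applies with \(a = (F,D')\).
\end{proof}
\end{thm}

\section{Every Strongly Compact Cardinal}\label{Every}
\subsection{The Main Theorem}
Splitting characterizes the cardinals allowed by the Menas dichotomy. One direction is Menas's construction \cite{Menas}. The other uses the idea of Magidor's characterization of supercompactness by embeddings between ranks \cite{MagidorLogic}.

\begin{prp}\label{MenasChar}
For a cardinal \(\kappa>\theta\), the following are equivalent:
\begin{enumerate}[(1)]
\item \(\kappa\) is supercompact or a measurable limit of supercompact cardinals.
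\item For arbitrarily large \(\nu\in\Lambda\), some ultrapower embedding \(j\) with critical point \(\kappa\) and \(j(\kappa)>\nu\) splits at \(\nu\).
\end{enumerate}
\begin{proof}
Assume (1), and let \(\nu>\kappa\) belong to \(\Lambda\). If \(\kappa\) is supercompact, use a normal fine ultrafilter on \(P_\kappa(\nu)\). Otherwise let \(D\) be a normal ultrafilter on \(\kappa\). In \(M_D\) there is a supercompact cardinal \(\eta\in(\kappa,j_D(\kappa))\). Follow \(j_D\) with the ultrapower by a normal fine ultrafilter of \(M_D\) on \(P_\eta(\nu)\).

Assume (2). Choose \(\nu>\kappa\) as in (2) and so large that every \({<}\nu\)-supercompact cardinal less than or equal to \(\kappa\) is supercompact. Let \(j = k\circ j_D : V\to M\) be the splitting, and let \(\pi = k\rs V_\nu^M\). Both \(j_D\) and \(k\) are the identity on \(\kappa\), and \(j_D(\kappa)<\nu<k(j_D(\kappa))\). So \(\pi\) has a critical point \(\eta\), and
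\[\kappa\leq\eta\leq j_D(\kappa).\]

Work in \(M\). For \(\eta\leq\gamma<\nu\), the ultrafilter on \(P(\gamma)\) derived from \(\pi\) using \(\pi[\gamma]\) is normal and fine. Its ultrapower has critical point \(\eta\) and is closed under \(\gamma\)-sequences, and this implies that \(\eta\) is \(\gamma\)-supercompact \cite[23.15]{Kanamori}. So \(\eta\) is supercompact in \(V_\nu^M = j_D(V_\nu)\).

If \(\eta = j_D(\kappa)\), then \(\kappa\) is supercompact in \(V_\nu\). Otherwise, for each \(\alpha<\kappa\), the structure \(j_D(V_\nu)\) has a supercompact cardinal strictly between \(j_D(\alpha) = \alpha\) and \(j_D(\kappa)\). Then \(\kappa\) is a limit of cardinals that are supercompact in \(V_\nu\). Since \(\kappa\) is measurable, (1) follows from the choice of \(\nu\).
\end{proof}
\end{prp}

\begin{thm}\label{Main}
The following are equivalent:
\begin{enumerate}[(1)]
\item For all \(\nu\in\Lambda\), every Ketonen embedding at \(\nu^+\) splits at \(\nu\).
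\item For all \(\nu\in\Lambda\), every ultrapower embedding splits at \(\nu\).
\end{enumerate}
If they hold, each strongly compact cardinal above \(\theta\) is supercompact or a measurable limit of supercompact cardinals.
\begin{proof}
Clearly (2) implies (1). Assume (1). Fix \(\nu\in\Lambda\) and an ultrapower embedding \(j : V\to M\). Let \(\lambda = \nu^+\) and \(\delta = \sup j[\lambda]\). In \(M\), choose a Ketonen embedding \(i : M\to N\) at \(\cf^M(\delta)\).

By Lemma \ref{KetonenFacts}, \(i\circ j = k\circ j_0\), where \(j_0\) is Ketonen at \(\lambda\) and \(k\) is continuous at \(\sup j_0[\lambda]\). By (1) and Lemma \ref{Up}, \(i\circ j\) splits at \(\nu\).

By Lemma \ref{Tight}, \(\nu^{+N} = \lambda\) and \(\cf^N(\sup i[\delta]) = \lambda\). Since \(N\subseteq M\) and \(i\rs\delta\in M\), it follows that \(\nu^{+M} = \lambda\) and \(\cf^M(\delta) = \lambda\). By Lemma \ref{Cover}, \(M\) has the tight covering property at \(\lambda\), so \((\nu^\omega)^M = \lambda\). Also \(\cf^M(\nu) = \omega\) and \(|V_\nu^M|^M = \nu\). Thus \(M\) satisfies that \(\nu\in\Lambda\) and that \(i\) is Ketonen at \(\nu^+\).

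Statement (1) holds in \(M\) by elementarity, so \(i\) splits at \(\nu\) in \(M\). By Theorem \ref{Cancel}, \(j\) splits at \(\nu\). This proves (2).

If \(\kappa>\theta\) is strongly compact and \(\nu\in\Lambda\) is above \(\kappa\), the ultrapower by a fine \(\kappa\)-complete ultrafilter on \(P_\kappa(\nu)\) has critical point \(\kappa\) and sends \(\kappa\) above \(\nu\). So the last assertion follows from (2) and Proposition \ref{MenasChar}.
\end{proof}
\end{thm}

\begin{cor}\label{Closed}
Suppose that for all \(\nu\in\Lambda\), the ultrapower by any Ketonen ultrafilter on \(\nu^+\) is closed under \(\nu\)-sequences. Then the Menas dichotomy holds above \(\theta\).\qed
\end{cor}

\subsection{The Role of Comparison}
Goldberg proved that under UA, the ultrapower by a countably complete Ketonen ultrafilter on a successor cardinal \(\lambda\) is closed under \(\lambda\)-sequences (\cite[Chapter 7]{G3}; for successors of cardinals of countable cofinality see already \cite[Section 4.2]{G1}). So UA implies the hypothesis of Corollary \ref{Closed} for \(\theta = \omega_1\). Theorem \ref{Main} also applies beyond UA.

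\begin{prp}\label{Strict}
Assume \textnormal{UA}, and let \(\kappa\) be supercompact. There is a forcing extension in which \(\kappa\) is supercompact, \textnormal{UA} fails, and the equivalent conditions of Theorem \ref{Main} hold for some \(\theta<\kappa\).
\begin{proof}
By the method of Kunen and Paris \cite{KunenParis}, there is a countably closed forcing \(\mathbb P\) of size less than \(\kappa\) after which the least measurable cardinal carries more than one normal ultrafilter. This refutes the linearity of the Mitchell order, and hence UA \cite[Chapter 2]{G3}.

Let \(\theta = |\mathbb P|^+\). By the L\'evy--Solovay theorem \cite{LevySolovay}, the embedding of any \(\theta\)-complete ultrafilter of the extension lifts an ultrapower embedding \(j\) of \(V\). If \(\nu\) belongs to \(\Lambda\) in the extension, it does so in \(V\). By Theorem \ref{Main} applied in \(V\) with completeness \(\omega_1\), there is a splitting \(j = k\circ j_D\) at \(\nu\). Both factors are the identity on \(\theta\), so they lift, and the lifts form a splitting.
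\end{proof}
\end{prp}

We next isolate the comparisons behind the hypothesis of Corollary \ref{Closed}. Recall that the product \(D\times K\) has ultrapower embedding \(j_D\circ j_K : V\to j_D(M_K)\). The proof below that \(j_D\rs M_K\) is internal is a special case of Goldberg's argument for the universal property of Ketonen embeddings \cite[Section 3.2]{G2}.

\begin{prp}\label{Comparisons}
Let \(\nu\in\Lambda\), let \(K\) be a Ketonen ultrafilter on \(\lambda = \nu^+\), and let \(j : V\to M\) be its ultrapower. Then \(M\) is closed under \(\nu\)-sequences if and only if both of the following hold:
\begin{enumerate}[(1)]
\item For every ultrafilter \(D\in V_\nu\), \(K\) and \(D\times K\) have a comparison.
\item Every regular cardinal in \([\crt(j),\nu)\) is uniform.
\end{enumerate}
Under \textnormal{GCH}, (1) alone is sufficient.
\begin{proof}
Suppose \(M\) is closed under \(\nu\)-sequences. For \(D\in V_\nu\), the map \(j_D\rs M\) is the internal ultrapower of \(M\) by \(D\), so \((j_D\rs M,\id)\) is a comparison. Let \(\rho\in[\crt(j),\nu)\) be regular. Then \(\cf^M(\sup j[\rho]) = \rho\). If \(j\) were continuous at \(\rho\), we would have \(j(\rho) = \rho\), contrary to Kunen's inconsistency theorem. This gives (2).

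Now assume (1). Fix \(D\in V_\nu\) on a set \(X\), and a comparison \(i : M\to N\), \(i' : j_D(M)\to N\). Let \(\delta = \sup j[\lambda]\). The embedding \(j_D\) is continuous at \(\delta\), the ordinal \(\delta\) is not uniform in \(M\), and \(j_D(\delta)\) is not uniform in \(j_D(M)\). So
\[i(\delta) = \sup i\circ j[\lambda] = \sup i'\circ j_D\circ j[\lambda] = i'(j_D(\delta)).\]
Since \(\delta\) generates \(M\), we have \(i = i'\circ j_D\rs M\).

The point \(a = [j\rs X]_D\) generates \(j_D(M)\) over \(j_D[M]\). Indeed, suppose \(y_x = j(f_x)(\delta)\) for \(x\in X\). The function \(F(t) = j(\langle f_x : x\in X\rangle)_t(\delta)\) belongs to \(M\) and satisfies \(F(j(x)) = y_x\), so \(j_D(F)(a) = [x\mapsto y_x]_D\). The \(M\)-ultrafilter derived from \(j_D\rs M\) using \(a\) is also derived from \(i\) using \(i'(a)\), so it belongs to \(M\). Thus \(j_D\rs M\) is internal for every \(D\in V_\nu\).

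Let \(\rho\) be the least cardinal such that \(M\) is not closed under \(\rho\)-sequences, and suppose \(\rho\leq \nu\). Then \(\rho\) is regular, so \(\crt(j)<\rho<\nu\).

Suppose \(D\) is a uniform ultrafilter on \(\rho\). Given \(s : \rho\to\mathrm{Ord}\), the function \(t = [\beta\mapsto s\rs\beta]_D\) belongs to \(j_D(M)\subseteq M\), and \(t(j_D(\alpha)) = j_D(s(\alpha))\) for all \(\alpha<\rho\). Since \(j_D\rs M\) is internal, \(s\in M\). This contradicts the choice of \(\rho\). So \(\rho\) is not uniform, which is impossible if (2) holds.

Finally assume GCH in place of (2). Since \(\rho\) is regular and not uniform, neither \(\rho^+\) nor \(\rho^{++}\) is uniform \cite{KunenPrikry}. For each \(\alpha<\min(\rho^+,j(\rho))\), choose \(f_\alpha : \lambda\to\rho\) with \([f_\alpha]_K = \alpha\), and let \(F(x) = \langle f_\alpha(x)\rangle_\alpha\). The range of \(F\) has size at most \(\rho^{++}\), so \([F]_K\in j(Y)\) for some \(Y\subseteq \ran F\) with \(|Y|<\rho\). Each of these ordinals \(\alpha\) has the form \(j(g)([F]_K)\) for some \(g : Y\to\rho\). There are only \(\rho\) such functions, so \(j(\rho)<\rho^+\). Let \(D\in V_\nu\) be the ultrafilter on \(Y\) derived from \(j\) using \([F]_K\). The range of its factor embedding contains every ordinal below \(j(\rho)\). Hence \(j\rs\rho = j_D\rs\rho\in M\), and Lemma \ref{Cover} contradicts the choice of \(\rho\).
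\end{proof}
\end{prp}

\begin{cor}[GCH]\label{GCHCor}
Suppose \(K\) and \(D\times K\) have a comparison whenever \(\nu\in\Lambda\), \(K\) is a Ketonen ultrafilter on \(\nu^+\), and \(D\in V_\nu\) is an ultrafilter. Then the Menas dichotomy holds above \(\theta\).\qed
\end{cor}

\subsection{Pathological Ultrafilters}\label{Pathological}
For \(\nu\in\Lambda\), closure under countable sequences carried us from the levels below \(\nu\) up to \(\nu^+\). We now show that there is no such passage at an inaccessible cardinal, even in the presence of tight covering. In this subsection \(\theta = \omega_1\). We need the following case of the main theorem of \cite{Hamkins}.

\begin{thm}[Hamkins]\label{Gap}
Suppose \(\bar V\) is obtained from \(V_0\) by adding a Cohen real and then forcing with a countably closed partial order. If \(e : \bar V\to \bar M\) is an ultrapower embedding of \(\bar V\), then \(e\rs V_0\) is an elementary embedding from \(V_0\) to \(\bar M\cap V_0\) that is definable over \(V_0\).
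\end{thm}

\begin{thm}[GCH]\label{Path}
Suppose that for some inaccessible cardinal \(\lambda_*\), two cardinals below \(\lambda_*\) are \(\lambda_*\)-supercompact. Then in a forcing extension there are cardinals \(\kappa<\lambda\), with \(\lambda\) inaccessible, and an ultrafilter on \(\lambda\) with ultrapower embedding \(j\) and target \(M\) such that:
\begin{enumerate}[(1)]
\item \(\crt(j) = \kappa\) and \(j(\kappa)>\lambda\).
\item \(M\) is closed under \({<}\lambda\)-sequences and has the tight covering property at \(\lambda\).
\item No cardinal less than or equal to \(\kappa\) is \(\lambda\)-supercompact.
\end{enumerate}
In particular \(\kappa\) is \(\lambda\)-strongly compact, and \(M\) is not closed under \(\lambda\)-sequences.
\end{thm}

The plan is to follow a \(\lambda\)-supercompactness embedding by a direct limit of smaller ultrapowers. This keeps closure under \({<}\lambda\)-sequences but destroys tight covering. A generic collapse then restores tight covering. The same generic codes the generators of the direct limit, a familiar device for making a lifted embedding an ultrapower.

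\begin{proof}[Proof of Theorem \ref{Path}]
Adding a Cohen real preserves the hypotheses, so assume \(V = V_0[c]\) with \(c\) Cohen over \(V_0\).

A {\it \(\lambda\)-tower on \(\eta\)} is a sequence \(\langle U_\gamma : \eta\leq\gamma<\lambda\rangle\) in which \(U_\gamma\) is a normal fine ultrafilter on \(P_\eta(\gamma)\) and each term projects to the earlier ones. A \(\lambda\)-supercompact cardinal carries a \(\lambda\)-tower. Let \(\lambda\) be the least inaccessible cardinal for which there are \(\kappa<\eta<\lambda\) such that \(\kappa\) is \(\lambda\)-supercompact and \(\eta\) carries a \(\lambda\)-tower. Fix such a pair, with \(\kappa\) the least \(\lambda\)-supercompact cardinal. Let \(j_0 : V\to M_0\) be the ultrapower by a normal fine ultrafilter on \(P_\kappa(\lambda)\).

\medskip\noindent{\it The forcing.}
Let \(F(\xi)\) be the least inaccessible \(\mu\) such that some cardinal in \((\xi,\mu)\) carries a \(\mu\)-tower, if there is one. By the minimality of \(\lambda\), \(F(\kappa) = \lambda\). The same is true in \(M_0\), and \(\lambda<j_0(\kappa)\). Since \(F\) is nondecreasing, reflection gives \(F[\kappa]\subseteq\kappa\).

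Let \(A\) be the set of inaccessible \(\xi<\kappa\) closed under \(F\). For \(\xi\in A\), let \(\mathbb Q_\xi\) be the lottery sum of the collapses \({}^{<\rho}F(\xi)\), ordered by extension, as \(\rho\) ranges over the regular cardinals in \((\xi,F(\xi))\). That is, the generic chooses one such \(\rho\) and collapses \(F(\xi)\) to it. Let \(\mathbb P\) be the Easton product of the \(\mathbb Q_\xi\), and let \(G\subseteq\mathbb P\) be \(V\)-generic. The forcing is countably closed and has size \(\kappa\), so \(\lambda\) remains inaccessible.

\medskip\noindent{\it Proof of (3).}
Suppose the ultrapower embedding \(e : V[G]\to\bar M\) witnesses that \(\kappa'\leq\kappa\) is \(\lambda\)-supercompact. By Theorem \ref{Gap}, \(e\rs V_0\) witnesses this in \(V_0\). So \(\kappa'\) is \(\lambda\)-supercompact in \(V\), and \(\kappa' = \kappa\). The model \(e(V) = (\bar M\cap V_0)[c]\) is contained in \(V\) and contains every subset of \(\lambda\) in \(V\). It therefore computes \(F(\kappa) = \lambda\). Since \(\kappa\in e(A)\), the generic \(e(G)\) yields a surjection from some \(\rho<\lambda\) onto \(\lambda\). This is impossible in \(V[G]\).

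\medskip\noindent{\it The embedding.}
Let \(i : M_0\to N\) be the direct limit of the ultrapowers of \(M_0\) by a \(\lambda\)-tower on \(\eta\). Then \(N\) is the increasing union of the elementary substructures
\[X_\gamma = \{i(g)(i[\gamma]) : g\in M_0,\ \operatorname{dom} g = P_\eta(\gamma)\}\qquad(\eta\leq\gamma<\lambda).\]
The \(\gamma\)-th ultrapower is closed under \(\gamma\)-sequences, and its map into \(N\) is the identity on \(\gamma+1\). As \(\lambda\) is regular, \(N\) is wellfounded and closed under \({<}\lambda\)-sequences. We have \(\crt(i) = \eta\) and \(i(\eta)\geq\lambda\). Put \(\mu = i(\lambda)\), so \(\mu = \sup i[\lambda]>\lambda\).

Let \(j = i\circ j_0\), and note that (1) holds. In \(M_0\), \(j_0(\mathbb P)\) factors as \(\mathbb P\times\mathbb Q_\kappa\times\mathbb R\), where \(\mathbb R\) is \({\leq}\lambda\)-closed. So
\[j(\mathbb P) = \mathbb P\times i(\mathbb Q_\kappa)\times i(\mathbb R),\]
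and \(T = {}^{<\lambda}\mu\) is one of the summands of \(i(\mathbb Q_\kappa)\).

By GCH, \(M_0\) contains at most \(\lambda^+\) dense subsets of \(\mathbb R\), as counted in \(V\). Since \(M_0\) is closed under \(\lambda\)-sequences, there is an \(M_0\)-generic \(H_0\subseteq\mathbb R\) in \(V\). A dense open subset of \(i(\mathbb R)\) in \(N\) has the form \(i(g)(i[\gamma])\), where the values of \(g\) are dense open. It contains the image under \(i\) of the dense set \(\bigcap\ran g\). So \(i[H_0]\) generates an \(N\)-generic filter \(H\subseteq i(\mathbb R)\).

\medskip\noindent{\it The collapse.}
We build an \(N\)-generic \(h : \lambda\to\mu\) for \(T\) in \(V\). Let \(S = \{\alpha<\lambda : \cf(\alpha)\geq\eta\}\). For \(\alpha\in S\), let \(T_\alpha = {}^{<\lambda}i(\alpha)\), and let \(\mathcal D_\alpha\) be the family of dense subsets of \(T_\alpha\) that belong to \(X_\alpha\). Each of these is represented by a function from \(P_\eta(\alpha)\) to \(V_{\alpha+\omega}\), so \(|\mathcal D_\alpha|<\lambda\).

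By recursion on \(\alpha\in S\), define an increasing chain of sequences \(q_\alpha\in T\), where the values of \(q_\alpha\) are at most \(i(\alpha)\). The union of the earlier terms lies in \(T_\alpha\). Extend it to some \(p_\alpha\in T_\alpha\) that extends a member of each set in \(\mathcal D_\alpha\), and let
\[q_\alpha = p_\alpha{}^\frown\langle i(\alpha)\rangle^\frown\langle i(\beta) : \beta<\alpha\rangle^\frown\langle i(\alpha)\rangle.\]
Let \(h = \bigcup_{\alpha\in S} q_\alpha\). For \(\alpha\in S\), the set \(i[\alpha]\) is definable from \(h\) and \(i(\alpha)\): it consists of the values of \(h\) strictly between the first two occurrences of \(i(\alpha)\).

To see that \(h\) is generic, let \(O\in N\) be dense in \(T\). Since \(\mu\) is inaccessible in \(N\), there is a club \(C\subseteq\mu\) in \(N\) such that \(O\cap{}^{<\lambda}\beta\) is dense in \({}^{<\lambda}\beta\) whenever \(\beta\in C\) and \(\cf^N(\beta)\geq\lambda\). Intersecting the values of a club-valued function that represents \(C\), we obtain a club \(\bar C\subseteq\lambda\) with \(i(\bar C)\subseteq C\). Take \(\alpha\in \bar C\cap S\) so large that \(O\) and \(\lambda\) belong to \(X_\alpha\). Then \(\cf^N(i(\alpha))\geq i(\eta)\geq\lambda\), so \(O\cap T_\alpha\in\mathcal D_\alpha\). Hence \(h\) meets \(O\).

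\medskip\noindent{\it The lift.}
In \(N\), \(i(\mathbb R)\) is \({\leq}\mu\)-closed and \(|T| = \mu\), so \(h\) is generic over \(N[H]\). The filter \(G\) is generic over \(N[H][h]\subseteq V\). Therefore \(j\) lifts to
\[j : V[G]\to M = N[G\times h\times H].\]
Since \(|\mathbb P|<\lambda\), the model \(N[G]\) contains every sequence of ordinals of length less than \(\lambda\) in \(V[G]\). So \(M\) is closed under \({<}\lambda\)-sequences.

Let \(\sigma = i(j_0[\lambda])\) and \(X = \{j(f)(\sigma) : f\in V[G]\}\prec M\). Since \(j_0[\lambda]\) generates \(M_0\), we have \(i[M_0]\subseteq X\). In particular \(\kappa\in X\). Also \(j(G)\in X\), so \(h\in X\). Consequently \(i[\alpha]\in X\) for every \(\alpha\in S\). This gives \(N\subseteq X\), and then \(X = M\). So \(j\) is the ultrapower by the ultrafilter derived using \(\sigma\). That ultrafilter lies on a set of size \(\lambda\), and we may copy it to \(\lambda\).

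Finally \(j[\lambda]\subseteq\sigma\) and \(|\sigma|^N = \mu\), so \(|\sigma|^M = \lambda\). By Lemma \ref{Cover}, \(M\) has the tight covering property at \(\lambda\). This proves (2).
\end{proof}

\section{Questions}
The ultrafilter \(W\) of Theorem \ref{Path} has a comparison with \(D\times W\) for every \(D\in V_\lambda\), since its ultrapower is closed under \({<}\lambda\)-sequences. The construction makes no attempt to preserve UA. Forcing that preserves UA has recently been developed at the level of a strong cardinal \cite{Kaplan}, far below what would be needed here. So Goldberg's question remains open.

\begin{qst}[UA]
Is the ultrapower by a Ketonen ultrafilter on an inaccessible cardinal \(\lambda\) closed under \(\lambda\)-sequences?
\end{qst}

Two further questions concern the results above.

\begin{qst}
Can GCH be removed from Corollary \ref{GCHCor}?
\end{qst}

\begin{qst}
Under the hypothesis of Corollary \ref{Closed}, must the embedding \(k\) in a splitting \(j = k\circ j_D\) be internal to \(M_D\)?
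\end{qst}

\end{document}
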